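# Neck Analysis of Extrinsic Polyharmonic Maps up to the Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the energy identity and the no neck property up to the boundary for extrinsic polyharmonic maps with bounded energy in the critical dimension. No condition is imposed on the boundary values. We also characterize the domains on which each of the two statements holds.

## 1. Introduction

Let $m\ge1$ and $n=2m$. Let $\Omega\subset\mathbb R^n$ be a bounded open set and $N\subset\mathbb R^K$ a smooth closed submanifold. A map $u:\Omega\to N$ is *(extrinsic) polyharmonic* if it is a critical point of
$$\mathcal E(u;\Omega)=\frac12\int_\Omega|\nabla^mu|^2,$$
that is, if $\Delta^mu\perp T_uN$. We also use
$$E(u;\Omega)=\int_\Omega e(u),\qquad e(u)=\sum_{k=1}^m|\nabla^ku|^{n/k}.$$
Both energies are scaling invariant, and on a Lipschitz domain a bound for $\mathcal E$ gives a bound for $E$. Weak solutions are smooth in the interior, by Hélein [Hé] for $m=1$ and by Gastel and Scheven [GS] in general. Lamm and Wang [LW] proved boundary regularity for smooth data.

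A sequence of polyharmonic maps with bounded energy may blow up. Neck analysis asks whether the weak limit and the bubbles account for all of its energy and all of its image. See [DT, Pa, QT] for harmonic maps and [HM, LR, WZ, LY] for biharmonic maps. Ai and Yin [AY] answered both questions for every $m$, for sequences on a ball which converge smoothly away from the centre and form one bubble there.

Less is known at the boundary. Huang and Wang [HW] treat approximate harmonic maps in dimension two, under assumptions on the boundary values. Huang, Liu, Luo and Wang [HLLW] study singularities of the biharmonic map flow with Dirichlet data. Carletti and Premoselli [CP] describe blow-up up to the boundary for scalar critical polyharmonic equations in dimensions above $2m$. We know of no energy identity or no neck theorem at the boundary for polyharmonic maps with $m\ge2$.

In this paper we consider an arbitrary sequence of polyharmonic maps with
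$$u_i:\Omega\to N,\qquad E(u_i;\Omega)\le\Lambda. \tag{1.1}$$
In this generality even the linear equation loses energy. The harmonic functions $i^{-m/2}\operatorname{Re}(x_1+\sqrt{-1}\,x_2)^i$ tend to zero uniformly on the unit ball, while their energies have a positive limit. They are polyharmonic maps into any closed curve containing the segment $[-1,1]$. We therefore subtract the solution of the linear Dirichlet problem.

Let $\mathcal H$ be the space of functions with $E(v;\mathbb R^n)<\infty$, modulo constants. It is a Hilbert space with norm $\|v\|=\|\nabla^mv\|_{L^2}$, in which $C_c^\infty(\mathbb R^n)$ is dense. For an open set $U$, let $\mathcal H(U)$ be the closure of $C_c^\infty(U)$. For bounded $U$ this is $W_0^{m,2}(U)$, whose elements we extend by zero. If $\mathcal E(u;U)<\infty$, there is a unique $\Pi_Uu\in\mathcal H(U)$ with $\Delta^m(u-\Pi_Uu)=0$ in $U$. The *excess* of $u$ is
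$$\mathcal D(u;U)=\tfrac12\|\Pi_Uu\|^2=\mathcal E(u;U)-\mathcal E(u-\Pi_Uu;U).$$
It equals $\mathcal E(u;U)$ for maps of finite $E$-energy on $U=\mathbb R^n$, and for maps with constant Dirichlet data. We write
$$w_i=\Pi_\Omega u_i,\qquad h_i=u_i-w_i,\qquad F=\mathbb R^n\setminus\Omega .$$

A *frame* is a sequence $(x_i,\lambda_i)\in\mathbb R^n\times(0,\infty)$. It defines the rescalings $T_iv=v(x_i+\lambda_i\,\cdot)$, which are unitary on $\mathcal H$, and the sets $\Omega_i=(\Omega-x_i)/\lambda_i$ and $F_i=(F-x_i)/\lambda_i$. Two frames are *orthogonal* if $|\log(\lambda_i/\lambda_i')|+|x_i-x_i'|/\lambda_i\to\infty$. Along a subsequence, every frame has the following limits.

- $\operatorname{dist}(\cdot,F_i)\to\operatorname{dist}(\cdot,F_\infty)$ locally uniformly, for a closed and possibly empty set $F_\infty$. We put $\Omega_\infty=\mathbb R^n\setminus F_\infty$ and write $\Omega_i\to\Omega_\infty$.
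- $T_iu_i$ converges weakly in $W^{m,2}_{loc}(\Omega_\infty)$ to a polyharmonic map $\omega:\Omega_\infty\to N$.
- $T_iw_i$ converges weakly in $\mathcal H$ to some $w$.

For a family of frames indexed by $j\ge0$ we denote these limits by $F^j,\Omega^j,\omega^j,w^j$. The two questions of neck analysis now ask for a subsequence and a finite or countable family of pairwise orthogonal frames with the following properties.

**(Q1)** *Energy identity:*
$$\lim_{i\to\infty}\mathcal D(u_i;\Omega)=\sum_{j}\mathcal D(\omega^j;\Omega^j). \tag{1.2}$$

**(Q2)** *No neck property:* each $w^j$ has a representative in $C_0(\mathbb R^n)$, the continuous functions vanishing at infinity, and
$$\lim_{J\to\infty}\limsup_{i\to\infty}\|r_i^J\|_{L^\infty}=0,\qquad\text{where } r_i^J=w_i-\sum_{j\le J}(T_i^j)^{-1}w^j. \tag{1.3}$$

The answers depend on two properties of $\Omega$.

- The set $F$ is *uniformly perfect* [Po] if there is $c\in(0,1)$ such that $F$ meets $B_r(x)\setminus B_{cr}(x)$ for all $x\in F$ and $r>0$. This holds, for instance, when $F$ is connected.
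- We call $\Omega$ *stable* if, for every frame with $\lambda_i\to0$ and $\Omega_i\to\Omega_\infty$, all weak limits of sequences $v_i\in\mathcal H(\Omega_i)$ lie in $\mathcal H(\Omega_\infty)$. This is convergence in the sense of Mosco [Mo], and it concerns only the linear Dirichlet problem.

Lipschitz domains have both properties (Proposition B.1). Our main result is the following.

**Theorem 1.1.** *Suppose that $F$ is uniformly perfect and that $u_i$ are polyharmonic maps satisfying (1.1). After passing to a subsequence, there are pairwise orthogonal frames, with $(x_i^0,\lambda_i^0)=(0,1)$ and $\lambda_i^j\to0$ for $j\ge1$, for which the no neck property (1.3) holds. If $\Omega$ is also stable, then the energy identity (1.2) holds for the same frames, and $\lim_J\limsup_i\|r_i^J\|=0$.*

Neither hypothesis can be weakened, once removable parts of $F$ such as isolated points are discarded. Recall that a compact set has zero $(m,2)$-capacity if there are $C_c^\infty$ functions of arbitrarily small $W^{m,2}$ norm which are at least $1$ on it.

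**Theorem 1.2.** *Let $N$ be the round sphere $S^n$. Suppose that $F\cap\overline B_r(x)$ has positive $(m,2)$-capacity for all $x\in F$ and $r>0$.*

*(a) If $F$ is not uniformly perfect, then each of (Q1) and (Q2) fails for some sequence with constant Dirichlet data and arbitrarily small energy.*

*(b) If $\Omega$ is not stable, then (Q1) fails for some sequence satisfying (1.1).*

For such $\Omega$, therefore, **the no neck property holds for all targets if and only if $F$ is uniformly perfect, and the energy identity holds for all targets if and only if $F$ is uniformly perfect and $\Omega$ is stable.** The two classes of domains agree for $m=1$ and differ for every $m\ge2$ (Appendix B).

For the Dirichlet problem, Theorem 1.1 takes the classical form.

**Corollary 1.3.** *Suppose that $F$ is uniformly perfect and that $\varphi_i\to\varphi$ in $W^{m,2}(\mathbb R^n,\mathbb R^K)$. Let $u_i:\Omega\to N$ be polyharmonic, with $u_i-\varphi_i\in W_0^{m,2}(\Omega)$ and $\mathcal E(u_i;\Omega)\le\Lambda$. Then a subsequence has a weak limit $u_\infty$ and finitely many bubbles $\omega^1,\dots,\omega^J$. Each $\omega^j$ extends continuously to $\mathbb R^n\cup\{\infty\}$, with a constant value $p^j$ outside $\Omega^j$. The remainder*
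$$R_i=u_i-u_\infty-\sum_{j=1}^J\Big(\omega^j\Big(\frac{\cdot-x_i^j}{\lambda_i^j}\Big)-p^j\Big)$$
*has the following properties.*

*(a) If $\|\varphi_i-\varphi\|_{L^\infty}\to0$, then $R_i\to0$ uniformly on $\Omega$.*

*(b) If $\Omega$ is stable, then $R_i\to0$ in $W^{m,2}(\Omega)$ and*
$$\lim_{i\to\infty}\mathcal E(u_i;\Omega)=\mathcal E(u_\infty;\Omega)+\sum_{j=1}^J\mathcal E(\omega^j;\Omega^j).$$

The boundary data need not be continuous. The main theorem of [AY] follows by taking $\Omega=B_{1/2}$ and $\varphi_i=\chi u_i$, where $\chi\in C_c^\infty(B_1\setminus\{0\})$ equals $1$ near $\partial B_{1/2}$. We do not claim that stability is necessary in part (b), since the examples for Theorem 1.2(b) have concentrating boundary data.

The proof does not construct a bubble tree. We extract the bubbles as in the profile decompositions of Brezis and Coron [BC] and Gérard [Gé], which makes the remainder small in BMO. To pass from BMO to $L^\infty$, we follow the averages of the remainder around a point, from scale zero up to the distance to $F$. The small scales are controlled by an integrated form of the neck estimate of Ai and Yin. We give a short proof of it, using their Pohozaev identity and a compactness version of the three circle method of [QT, LY, AY]. The last scale is controlled by the Cantor-type structure of uniformly perfect sets (compare [JV]). The energy identity then follows by testing the equation with the remainder.

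Section 2 proves Theorem 1.1 and Corollary 1.3, assuming four lemmas. These are proved in Section 3, Section 4 and Appendix A. Section 5 proves Theorem 1.2, and Appendix B discusses stability.

## 2. A framework of neck analysis up to the boundary

Constants $C$ may depend on $m$, $N$, $\Lambda$ and $c$. We write $d(x)=\operatorname{dist}(x,F)$, and $\langle\cdot,\cdot\rangle$ for the inner product of $\mathcal H$. For $v\in\mathcal H$ and $1\le k\le m$, the Sobolev and Gagliardo–Nirenberg inequalities give
$$\|\nabla^kv\|_{L^{n/k}}\le C\|v\|,\qquad \|\nabla^kv\|_{L^{n/k}}\le C\|v\|_{L^\infty}^{1-k/m}\|v\|^{k/m}. \tag{2.1}$$
Consequently, if $\Theta$ is smooth with bounded derivatives, then
$$\|\Theta(v)\|\le C_\Theta(\|v\|+\|v\|^m). \tag{2.2}$$
For large $R/r$ there is a *logarithmic cutoff* $\chi\in C_c^\infty(B_R)$ with $0\le\chi\le1$, $\chi=1$ on $B_{2r}$ and $\|\chi\|^2\le C/\log(R/r)$.

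We use two published results on polyharmonic maps in dimension $2m$.

- *Regularity* [GS, Hé]. A weakly polyharmonic map of class $W^{m,2}_{loc}$ is smooth.
- *$\varepsilon$-regularity* [AY, Theorem A.1]. There is $\varepsilon_0>0$ such that a smooth polyharmonic map with $E(u;B_1)\le\varepsilon_0$ satisfies $\sup_{B_{1/2}}|\nabla^lu|\le C_lE(u;B_1)^{1/n}$ for all $l\ge1$.

By the second result, along a subsequence $T_iu_i\to\omega$ locally smoothly in $\Omega_\infty$ outside a finite set. Logarithmic cutoffs show that $\omega$ is weakly polyharmonic across this set, so $\omega$ is smooth by the first result.

### 2.1. Averages and the key lemmas

Fix $\zeta\in C_c^\infty(\{1/2<|y|<1\})$ with $\zeta\ge0$ and $\int\zeta=1$. Define
$$\bar v(x,\lambda)=\int v(x+\lambda y)\zeta(y)\,dy,\qquad \dot v(x,\lambda)=\lambda\,\partial_\lambda\bar v(x,\lambda).$$
Let $\operatorname{MO}(v;B)$ be the mean oscillation of $v$ on a ball $B$. Since $\dot v$ is the integral of $v$ against a kernel of mean zero,
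$$|\dot v(x,\lambda)|\le C\operatorname{MO}(v;B_\lambda(x))\le C\|\nabla v\|_{L^n(B_\lambda(x))}. \tag{2.3}$$
We write $(x,\lambda)\to\infty$ when $(x,\lambda)$ leaves every compact subset of $\mathbb R^n\times(0,\infty)$. By density of $C_c^\infty$, every $v\in\mathcal H$ satisfies
$$\operatorname{MO}(v;B_\lambda(x))\to0\quad\text{and}\quad v(x+\lambda\,\cdot)\rightharpoonup0\ \text{ in }\mathcal H\qquad\text{as }(x,\lambda)\to\infty. \tag{2.4}$$

**Lemma 2.1.** *If $u$ is polyharmonic in $B_d(x)$ and $E(u;B_d(x))\le\Lambda$, then*
$$\int_0^d|\dot u(x,\lambda)|^{1/2}\,\frac{d\lambda}{\lambda}\le C .$$

For a function with $\Delta^mh=0$ in $B_d(x)$, interior estimates for $\nabla h$ and (2.3) give
$$|\dot h(x,\lambda)|\le C\,\frac\lambda d\,\|\nabla h\|_{L^n(B_d(x))},\qquad 0<\lambda\le d. \tag{2.5}$$
We have $\|w_i\|\le C$, and hence $\|\nabla h_i\|_{L^n(\Omega)}\le C$. So there is a constant $M$ such that
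$$\int_0^{d(x)}|\dot w_i(x,\lambda)|^{1/2}\,\frac{d\lambda}{\lambda}\le M\qquad\text{for all } x\in\Omega \text{ and all } i. \tag{2.6}$$

For the rest of this section, $F$ is uniformly perfect.

**Lemma 2.2.** *For every $\eta>0$ there is $C_\eta$, depending only on $\eta,m,c$, such that every continuous $v$ of finite $E$-energy satisfies*
$$|\bar v(x,\lambda)|\le\sup_F|v|+\eta\|v\|+C_\eta\operatorname{MO}(v;B_{3\lambda}(x))\qquad\text{whenever }\lambda\ge d(x).$$
*For $v\in\mathcal H(\Omega)$ the same holds without the first term on the right.*

**Lemma 2.3.** *In any frame, the weak limit of $T_iw_i$ has a representative in $C_0(\mathbb R^n)$ which vanishes on $F_\infty$. Moreover, each $w_i$ is continuous and vanishes on $F$, and $\|w_i\|_{L^\infty}\le C$.*

We always use this representative.

**Lemma 2.4.** *Let $U$ be open, and let $\psi\in\mathcal H(U)\cap C_0(\mathbb R^n)$ vanish outside $U$.*

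*(a) There are functions in $C_c^\infty(U)$ converging to $\psi$ both in $\mathcal H$ and uniformly.*

*(b) If $u:U\to N$ is polyharmonic and $E(u;U)<\infty$, then*
$$\Big|\int_U\nabla^mu\cdot\nabla^m\psi\Big|\le C\sum_{k=0}^{m-1}E(u;U\cap\operatorname{supp}\psi)^{1-k/n}\,\|\psi\|_{L^\infty}^{1-k/m}\,\|\psi\|^{k/m}.$$

### 2.2. The extraction of bubbles

For a bounded sequence $r=(r_i)$ in $\mathcal H$, let $\gamma(r)$ be the supremum of the norms of the weak limits of $T_ir_i$, over all frames and subsequences. Taking frames from balls which nearly attain the BMO norm, and using Rellich's theorem, we get
$$\limsup_i\|r_i\|_{BMO}\le C\gamma(r).$$

Assume that $\|w_i\|$ converges, and start with the frame $(0,1)$. Suppose that pairwise orthogonal frames $0,\dots,J$ have been chosen. By (2.4),
$$T_i^jr_i^J\rightharpoonup0\qquad(j\le J). \tag{2.7}$$
If $\gamma(r^J)=0$, we stop. Otherwise we choose a subsequence and a new frame in which $r_i^J$ has a weak limit $w^{J+1}$ with $\|w^{J+1}\|\ge\gamma(r^J)/2$.

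By (2.7), the new frame is orthogonal to the earlier ones. Hence $w^{J+1}$ is also the weak limit of $T_i^{J+1}w_i$. Moreover $\lambda_i^{J+1}\to0$. Otherwise, along a subsequence, $\Omega_i^{J+1}$ would shrink to a point or escape to infinity, and $w^{J+1}$ would vanish.

From (2.4) and (2.7) we obtain, as $i\to\infty$,
$$\|w_i\|^2=\sum_{j\le J}\|w^j\|^2+\|r_i^J\|^2+o(1),\qquad \|r_i^J\|^2=\langle w_i,r_i^J\rangle+o(1). \tag{2.8}$$
Thus $\sum_j\|w^j\|^2\le C$. After a diagonal argument,
$$\delta_J:=\limsup_i\|r_i^J\|_{BMO}\to0\qquad\text{as }J\to\infty. \tag{2.9}$$

### 2.3. The no neck property

Fix $J$, and write $r_i=r_i^J$ and $w_i^j=(T_i^j)^{-1}w^j$. By Lemma 2.3, these functions are continuous. For every $\varepsilon>0$, the set $\{|w^j|\ge\varepsilon\}$ is a compact subset of $\Omega^j$, so it lies in $\Omega_i^j$ for large $i$. Hence
$$\sup_F|w_i^j|\to0,\qquad \sup_F|r_i|\to0. \tag{2.10}$$
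Let $y_i\in\Omega$ be arbitrary, and put $d_i=d(y_i)$. Then
$$r_i(y_i)=\bar r_i(y_i,d_i)-\int_0^{d_i}\dot r_i(y_i,\lambda)\,\frac{d\lambda}\lambda .$$
By Lemma 2.2, (2.8) and (2.10),
$$\limsup_i|\bar r_i(y_i,d_i)|\le C\eta+C_\eta\delta_J .$$

To estimate the integral, let $L>1$ and $\Gamma_L=\overline B_L\times[1/L,L]$. Let $\tau(L)$ be the supremum of
$$\sup_I|\dot w^j(z,\cdot)|+\operatorname*{osc}_I\,\bar w^j(z,\cdot)$$
over $j\le J$ and all segments $\{z\}\times I$ disjoint from $\Gamma_L$. Such a segment lies in one of the regions $|z|>L$, $\lambda<1/L$ or $\lambda>L$. Since $w^j\in C_0$, we have $\tau(L)\to0$ as $L\to\infty$.

Let $I_i^j$ be the set of $\lambda\in(0,d_i)$ for which
$$\big((y_i-x_i^j)/\lambda_i^j,\ \lambda/\lambda_i^j\big)\in\Gamma_L .$$
It is an interval of logarithmic length at most $2\log L$. By (2.7), $\dot r_i(y_i,\cdot)\to0$ uniformly on it. So the union of the $I_i^j$ contributes $o(1)$ to the integral.

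The rest of $(0,d_i)$ is a union $G_i$ of at most $J+2$ intervals. On $G_i$, (2.3) gives
$$|\dot w_i(y_i,\cdot)|\le C\|r_i\|_{BMO}+(J+1)\tau(L).$$
On each of these intervals, the integral of $\dot w_i^j(y_i,\lambda)\,d\lambda/\lambda$ is a difference of two values of $\bar w_i^j$, so its modulus is at most $\tau(L)$. By (2.6),
$$\Big|\int_{G_i}\dot r_i(y_i,\lambda)\,\frac{d\lambda}\lambda\Big|\le M\big(C\|r_i\|_{BMO}+(J+1)\tau(L)\big)^{1/2}+(J+2)^2\tau(L).$$
Letting $i\to\infty$ and then $L\to\infty$, we find
$$\limsup_i\|r_i^J\|_{L^\infty}\le C\eta+C_\eta\delta_J+C\delta_J^{1/2},$$
with constants independent of $J$. Now let $J\to\infty$ and then $\eta\to0$. By (2.9), this proves (1.3).

### 2.4. The energy identity

Assume that $\Omega$ is stable. Then $w^j\in\mathcal H(\Omega^j)$ for every $j$. Passing to the limit in $\Delta^mT_i^j(u_i-w_i)=0$ gives $\Delta^m(\omega^j-w^j)=0$ in $\Omega^j$. Therefore
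$$w^j=\Pi_{\Omega^j}\omega^j,\qquad \mathcal D(\omega^j;\Omega^j)=\tfrac12\|w^j\|^2 .$$

Fix $J$ and $\eta\in(0,1)$. By Lemma 2.4(a), choose $\psi^j\in C_c^\infty(\Omega^j)$ with
$$\sum_{j\le J}\big(\|\psi^j-w^j\|+\|\psi^j-w^j\|_{L^\infty}\big)\le\eta .$$
For large $i$, the function $z_i=w_i-\sum_{j\le J}(T_i^j)^{-1}\psi^j$ lies in $\mathcal H(\Omega)\cap C_0$ and vanishes on $F$. It is within $\eta$ of $r_i^J$ in both norms. Also $\langle w_i,z_i\rangle=\int_\Omega\nabla^mu_i\cdot\nabla^mz_i$. By (2.8) and Lemma 2.4(b),
$$\|r_i^J\|^2\le\langle w_i,z_i\rangle+C\eta+o(1)\le C\sum_{k=0}^{m-1}\big(\|r_i^J\|_{L^\infty}+\eta\big)^{1-k/m}+C\eta+o(1).$$
Together with (1.3), this gives $\lim_J\limsup_i\|r_i^J\|=0$. The energy identity (1.2) follows from (2.8), and Theorem 1.1 is proved. ∎

### 2.5. The Dirichlet problem

We now prove Corollary 1.3. Applying (2.1) to $\varphi_i$ and $u_i-\varphi_i$ shows that $E(u_i;\Omega)$ is bounded, so Theorem 1.1 applies.

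Here $h_i=\varphi_i-\Pi_\Omega\varphi_i$ is defined on all of $\mathbb R^n$ and converges in $W^{m,2}$ to $h=\varphi-\Pi_\Omega\varphi$. In particular $u_\infty=h+w^0$. For $j\ge1$ we have $\lambda_i^j\to0$, so $E(T_i^jh_i;B_R)\to0$ for every $R$. It follows that $\omega^j=p^j+w^j$ for a constant $p^j$.

*There are finitely many bubbles.* If $\Omega^j=\mathbb R^n$, then $\varepsilon$-regularity gives $E(\omega^j;\mathbb R^n)\ge\varepsilon_0$. Since $\|w^j\|\to0$, this happens for only finitely many $j$.

Fix a small $\varepsilon>0$, and choose $J$ with $\limsup_i\|r_i^J\|_{L^\infty}<\varepsilon$. Suppose that $j>J$ and $F^j\neq\emptyset$, and put $v_i=T_i^jw_i$. For $l\le J$ we have $T_i^jw_i^l=w^l(a_i+\mu_i\,\cdot)$ with $(a_i,\mu_i)\to\infty$. Along a subsequence, one of two cases occurs.

- If $\mu_i\to0$, this function is asymptotically constant on compact sets. Since $F^j\neq\emptyset$, (2.10) shows that it tends to zero locally uniformly.
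- If $\inf\mu_i>0$, it tends to zero locally uniformly away from at most one point, because $w^l\in C_0$.

So there is a finite set $Z$ such that $|v_i|\le\varepsilon$ on any compact subset of $\mathbb R^n\setminus Z$, for large $i$.

Along a further subsequence, $|\nabla^mv_i|^2dx$ converges weakly to a measure $\nu$. Put $A=\nu(\mathbb R^n\setminus Z)$, so that $A\ge\|w^j\|^2$. Using logarithmic cutoffs, choose $\chi_q\in C_c^\infty(\mathbb R^n\setminus Z)$ with $0\le\chi_q\le1$ and $\|\chi_q\|\to0$, equal to $1$ on any given compact subset of $\mathbb R^n\setminus Z$ for large $q$. Since $\|v_i\|+\|v_i\|_{L^\infty}\le C$, (2.1) gives
$$\|\nabla^m(\chi_qv_i)-\chi_q\nabla^mv_i\|_{L^2}\le C\|\chi_q\| .$$
Thus $\|\chi_qv_i\|^2$ and $\langle v_i,\chi_qv_i\rangle$ both tend to $A$ when $i\to\infty$ and then $q\to\infty$.

Apply the second inequality in (2.1) to $\chi_{q'}v_i$ and let $q'\to\infty$. Since the local energy of $T_i^jh_i$ tends to zero, we get
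$$\limsup_iE(T_i^ju_i;\Omega_i^j\cap\operatorname{supp}\chi_q)\le CA .$$
Lemma 2.4(b), with $\psi=\chi_qv_i$, now yields
$$A\le C\sum_{k=0}^{m-1}A^{1-k/n}\varepsilon^{1-k/m}A^{k/n}\le C\varepsilon^{1/m}A .$$
The constant does not depend on $\varepsilon$, $J$ or $j$. For small $\varepsilon$ we obtain $A=0$, which contradicts $w^j\ne0$. Hence the extraction in Section 2.2 stops.

*Conclusion.* For the last index $J$ we have $R_i=(h_i-h)+r_i^J$ and $\|r_i^J\|_{L^\infty}\to0$. Part (b) follows from Theorem 1.1 and the convergence of $h_i$.

For (a), put $\xi_i=\varphi_i-\varphi$, so that $h_i-h=\xi_i-\Pi_\Omega\xi_i$. Lemma 2.2 bounds the average of $h_i-h$ at $(x,d(x))$ by $\|\xi_i\|_{L^\infty}+C\|\xi_i\|$. By (2.5), this average differs from $(h_i-h)(x)$ by at most $C\|\xi_i\|$. So $h_i-h\to0$ uniformly on $\Omega$. ∎

## 3. The Pohozaev argument

In this section we prove Lemma 2.1. We centre the ball at the origin and use the cylinder coordinates $x=e^t\theta$.

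### 3.1. The conserved quantity

If $Y$ is a spherical harmonic of degree $k$, then $\Delta(r^aY)=(a-k)(a+k+n-2)r^{a-2}Y$. Iterating, and using $n=2m$, we get
$$(-\Delta)^m\big(f(t)Y\big)=e^{-nt}(P_kf)\,Y,\qquad P_k=\prod_{j=0}^{m-1}\big((k+2j)^2-\partial_t^2\big)=\sum_{p=0}^ma_{k,p}(-\partial_t^2)^p. \tag{3.1}$$
Note that $a_{0,0}=0$ and $a_{0,1}>0$. Define
$$\mathcal P_k(f)=-a_{k,0}|f|^2+\sum_{p=1}^ma_{k,p}\Big(|f^{(p)}|^2+2\sum_{l=1}^{p-1}(-1)^{p-l}f^{(l)}\cdot f^{(2p-l)}\Big).$$
On differentiation the inner sums telescope, and $\frac d{dt}\mathcal P_k(f)=-2f'\cdot P_kf$.

For a smooth map $v$ on an annulus, let $\mathcal P(v)(t)$ be the sum of these expressions over its coefficients in an orthonormal basis of spherical harmonics. The $a_{k,p}$ grow polynomially in $k$, so $\mathcal P$ is continuous under smooth convergence. It is quadratic, and it does not change when a constant is added to $v$.

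If $u$ is polyharmonic in a whole ball, then
$$\frac d{dt}\mathcal P(u)=-2e^{nt}\int_{S^{n-1}}(-\Delta)^mu\cdot\partial_tu=0,$$
and $\mathcal P(u)\to0$ as $t\to-\infty$. Hence $\mathcal P(u)\equiv0$. This is the Pohozaev identity of [AY].

### 3.2. The exponential decay

Put $a(t)=\max_{|x|=e^t}|x||\nabla u|$. Given $\varepsilon\le\varepsilon_0$, call $t$ *good* if
$$t\le\log d-1\quad\text{and}\quad E(u;\{e^{t-1}<|x|<e^{t+1}\})\le\varepsilon,$$
and *bad* otherwise. If $t$ is good, $\varepsilon$-regularity gives $|x|^l|\nabla^lu|\le C_l\varepsilon^{1/n}$ on $|x|=e^t$.

**Claim.** *There are $\varepsilon$ and $L$, depending only on $m$ and $N$, such that*
$$a(t)\le\tfrac12\max_{|s-t|\le L}a(s)$$
*whenever every point of $[t-L,t+L]$ is good.*

*Proof.* Otherwise there are counterexamples $u_i$ with $\varepsilon_i\to0$ and $L_i\to\infty$. By scaling we may take $t=0$. Put $v_i=(u_i-u_i(e_1))/a_i(0)$. Then $|x||\nabla v_i|\le2$ for $|\log|x||\le L_i$.

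Let $Q(y)$ be the projection onto the normal space of $N$ at $y$. We have $\Delta^mu_i=Q(u_i)\Delta^mu_i$. Differentiating $Q(u_i)\nabla u_i=0$ expresses the right side as a sum of products of at least two derivatives of $u_i$, each of order between $1$ and $2m-1$. Therefore
$$\Delta^mv_i=\sum_{l=1}^{2m-1}b_{l,i}\nabla^lv_i,\qquad b_{l,i}\to0\ \text{ in }C^\infty_{loc}(\mathbb R^n\setminus\{0\}).$$
By interior estimates, a subsequence of $v_i$ converges locally smoothly on $\mathbb R^n\setminus\{0\}$. The limit $v$ satisfies
$$\Delta^mv=0,\qquad|x||\nabla v|\le2,\qquad\max_{|x|=1}|\nabla v|=1,\qquad\mathcal P(v)=0 .$$

By (3.1), a coefficient of $v$ of degree $k\ge1$ is a combination of the functions $e^{\pm(k+2j)t}$. It is bounded on $\mathbb R$, so it vanishes. The coefficient of degree zero is a combination of $1$, $t$ and $e^{\pm2jt}$ with $1\le j\le m-1$, and its derivative is bounded. Thus $v=A+Bt$ with $|B|=1$. But then $\mathcal P(v)=a_{0,1}|S^{n-1}|\ne0$, a contradiction. ∎

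Let $\delta(t)$ be the distance from $t$ to the set of bad points. Iterating the claim gives $a(t)\le C2^{-q}$ whenever $\delta(t)>qL$. Since $u$ is bounded, we also have $|\dot u|\le C$. Hence, for some $\alpha>0$,
$$|\dot u(0,e^t)|\le Ce^{-\alpha\delta(t)}\qquad(t\le\log d).$$
A $2$-separated set of bad points in $(-\infty,\log d-1]$ corresponds to disjoint annuli, each of energy greater than $\varepsilon$. So the bad points in $(-\infty,\log d]$ are covered by at most $1+\Lambda/\varepsilon$ intervals of length $4$. It follows that
$$\int_{-\infty}^{\log d}e^{-\alpha\delta(t)/2}\,dt\le C,$$
which proves Lemma 2.1. ∎

## 4. Estimates near the boundary

### 4.1. Proof of Lemma 2.2

Every ball $B_r(z)$ with $z\in F$ contains two disjoint balls of radius $cr/4$ centred on $F$. Indeed, take as centres $z$ and a point $z'\in F$ with $cr/2\le|z'-z|<r/2$.

Choose $z_0\in F$ with $|z_0-x|\le\lambda$, and put $B^0=B_{2\lambda}(z_0)\subset B_{3\lambda}(x)$. At each step, select the one of the two smaller balls on which $\int|\nabla v|^n$ is smaller. This gives nested balls $B^q$ of radius $2(c/4)^q\lambda$, centred on $F$, with
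$$\operatorname{MO}(v;B^q)\le C\|\nabla v\|_{L^n(B^q)}\le C2^{-q/n}\|v\| .$$
They shrink to a point $z\in F$. Summing the differences of consecutive mean values, we obtain
$$|v_{B^p}-v(z)|\le C2^{-p/n}\|v\| .$$
On the other hand,
$$|\bar v(x,\lambda)-v_{B^p}|\le C_p\operatorname{MO}(v;B_{3\lambda}(x)).$$
Choosing $p$ with $C2^{-p/n}\le\eta$ proves the first assertion. The second follows by approximation with functions in $C_c^\infty(\Omega)$. ∎

### 4.2. Proof of Lemma 2.3

Let $v$ be the weak limit of $v_i=T_iw_i$, and put $d_\infty=\operatorname{dist}(\cdot,F_\infty)$. Estimate (2.6) is scaling invariant. By Fatou's lemma it holds for $v$, with $d_\infty$ in place of $d$. Hence
$$|\bar v(x,\lambda)-\bar v(x,\lambda')|\le M\sup_{\lambda\le\mu\le\lambda'}|\dot v(x,\mu)|^{1/2}\qquad\text{for }0<\lambda<\lambda'\le d_\infty(x). \tag{4.1}$$

Suppose first that $F_\infty\ne\emptyset$. The sets $F_i$ are uniformly perfect with the same constant as $F$. So Lemma 2.2 bounds $\bar v_i(x,\lambda)$ for $\lambda>d_\infty(x)$ and large $i$. A subsequence of $v_i$ therefore converges in $L^1_{loc}$ to a representative $v$, and
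$$|\bar v(x,\lambda)|\le C\eta+C_\eta\operatorname{MO}(v;B_{3\lambda}(x))\qquad\text{for }\lambda\ge d_\infty(x).$$
By (2.4),
$$\bar v(x,\lambda)\to0\qquad\text{as }(x,\lambda)\to\infty\text{ with }\lambda\ge d_\infty(x). \tag{4.2}$$

Split any interval $(\lambda,\lambda')$ at $d_\infty(x)$. Use (4.1), (2.3) and (2.4) below this point, and (4.2) above it. This shows that $\bar v(\cdot,\lambda)$ is uniformly Cauchy as $\lambda\to0$. Thus $v$ is continuous, and it vanishes on $F_\infty$ by (4.2). For $x\notin F_\infty$,
$$|v(x)|\le|\bar v(x,d_\infty(x))|+M\sup_\mu|\dot v(x,\mu)|^{1/2}. \tag{4.3}$$
The right side is bounded by $C$ and tends to zero as $|x|\to\infty$.

Now suppose that $F_\infty=\emptyset$. Then (4.1) holds for all $\lambda<\lambda'$. So $\bar v(x,\lambda)$ converges uniformly as $\lambda\to0$, and it also converges as $\lambda\to\infty$. The latter limit does not depend on $x$, because
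$$|\bar v(x,\lambda)-\bar v(0,\lambda)|\le C\operatorname{MO}(v;B_{2\lambda}(0))\qquad(\lambda\ge|x|).$$
Choose the representative for which this limit is zero. Then (4.3) holds without its first term, and $v\in C_0$.

The assertions about $w_i$ follow by applying the first case to a constant sequence in the frame $(0,1)$. ∎

## 5. The necessity of the conditions

### 5.1. Complements which are not uniformly perfect

We prove Theorem 1.2(a) with maps into $S^1\subset\mathbb C$. Since $S^1$ is a great circle of $S^n$, these are also polyharmonic as maps into $S^n$.

There are $x_i\in F$, $\rho_i>0$ and $c_i\to0$ such that $F$ does not meet $B_{\rho_i}(x_i)\setminus B_{c_i\rho_i}(x_i)$. Let $\chi_i\in C_c^\infty(B_{\rho_i}(x_i))$ be logarithmic cutoffs equal to $1$ on $B_{2c_i\rho_i}(x_i)$, so that $\|\chi_i\|\to0$. We have $\chi_i\notin\mathcal H(\Omega)$, since otherwise $F\cap\overline B_{c_i\rho_i}(x_i)$ would have zero capacity. Define
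$$\ell_i=\|\chi_i-\Pi_\Omega\chi_i\|^{-1},\qquad g_i=\ell_i(\chi_i-\Pi_\Omega\chi_i).$$
Then $\ell_i\to\infty$, $\|g_i\|=1$ and $g_i\perp\mathcal H(\Omega)$.

If $\Theta$ is smooth with bounded derivatives and $\Theta(0)=0$, then for $s\in\mathbb R$
$$\phi\in s\chi_i+\mathcal H(\Omega)\quad\Longrightarrow\quad\Theta(\phi)\in\Theta(s)\chi_i+\mathcal H(\Omega). \tag{5.1}$$
This is clear when $\phi-s\chi_i\in C_c^\infty(\Omega)$, because $\chi_i$ is locally $0$ or $1$ near $F$. The general case follows from (2.2) by weak convergence.

For $u=e^{\sqrt{-1}\phi}$ we have $\nabla\phi=\operatorname{Im}(u^*\nabla u)$, where $u^*$ is the complex conjugate. By (2.1),
$$\|\nabla^m\phi-\operatorname{Im}(u^*\nabla^mu)\|_{L^2}\le C\|u\|^2. \tag{5.2}$$
So for every positive integer $k_i$, the functional $\|e^{\sqrt{-1}\phi}\|^2$ is coercive on $2\pi k_i\chi_i+\mathcal H(\Omega)$. It is weakly lower semicontinuous, and hence has a minimizer $\phi_i$.

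The map $u_i=e^{\sqrt{-1}\phi_i}$ is weakly polyharmonic in $\Omega$, and therefore smooth there. By (5.1), $u_i-1\in\mathcal H(\Omega)$, so $w_i=u_i-1$. Put $\varepsilon_i=2\pi k_i/\ell_i$. Comparison with $\varepsilon_ig_i$ gives
$$\|u_i\|\le C\varepsilon_i\qquad\text{when }\varepsilon_i\le1 .$$

**Failure of (Q2).** Take $k_i=1$. Then $\|w_i\|\to0$, so $w^j=0$ in every frame, and (1.3) would give $u_i\to1$ uniformly. For large $i$, the values of $\phi_i$ would lie within $\pi/2$ of $2\pi\mathbb Z$. As $\phi_i$ is a compactly supported Sobolev function on $\mathbb R^n$, this forces $|\phi_i|\le\pi/2$.

Apply (5.1) with $\Theta(s)=s$ on $[-\pi/2,\pi/2]$ and $\Theta(2\pi)=0$. We get $\phi_i\in\mathcal H(\Omega)$, and hence $\chi_i\in\mathcal H(\Omega)$. This is a contradiction.

**Failure of (Q1).** Fix a small $\varepsilon>0$, and choose $k_i$ so that $\varepsilon_i\to\varepsilon$. Since $\phi_i-\varepsilon_ig_i\in\mathcal H(\Omega)$, we have $\langle\phi_i,g_i\rangle=\varepsilon_i$. By (5.2),
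$$\liminf_i\int_\Omega|\nabla^mu_i||\nabla^mg_i|\ge\varepsilon-C\varepsilon^2\ge\varepsilon/2. \tag{5.3}$$

We next show that no frame sees the energy of $g_i$. Fix $\beta\in C_c^\infty(\mathbb R)$ with $\beta\ge0$ and $\beta=1$ on $[-1,1]$. For $s\in\mathbb R$, define $\Theta$ by $\Theta(0)=0$ and $\Theta'(\tau)=\beta((\tau-s)/\sqrt{\ell_i})$. By (5.1), $\Theta(g_i)-\ell_i^{-1}\Theta(\ell_i)g_i\in\mathcal H(\Omega)$. Therefore
$$\langle g_i,\Theta(g_i)\rangle=\Theta(\ell_i)/\ell_i\le C\ell_i^{-1/2}.$$
By the chain rule and (2.1), $\|\nabla^m\Theta(g_i)-\Theta'(g_i)\nabla^mg_i\|_{L^2}\le C\ell_i^{-1/2}$. Hence
$$\sup_{s\in\mathbb R}\int_{\{|g_i-s|\le\sqrt{\ell_i}\}}|\nabla^mg_i|^2\le C\ell_i^{-1/2}.$$
In any frame, $\Delta^mT_ig_i=0$ in $\Omega_i$ and $\|\nabla T_ig_i\|_{L^n}\le C$. So $T_ig_i$ has bounded oscillation on each closed ball in $\Omega_\infty$. It follows that
$$\int_A|\nabla^mT_ig_i|^2\to0\qquad\text{for every compact }A\subset\Omega_\infty. \tag{5.4}$$

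Suppose that (1.2) holds for some subsequence and some pairwise orthogonal frames. Here $\mathcal D(u_i;\Omega)=\mathcal E(u_i;\Omega)$, and always $\mathcal D\le\mathcal E$. Given $\eta>0$, we can therefore find $J$ and compact sets $A^j\subset\Omega^j$ with
$$\sum_{j\le J}\mathcal E(\omega^j;A^j)\ge\lim_i\mathcal E(u_i;\Omega)-\eta .$$
Put $A_i=\bigcup_{j\le J}(x_i^j+\lambda_i^jA^j)$. The functions
$$(\lambda_i^j)^{-m}(T_i^j)^{-1}\big(1_{A^j}\nabla^m\omega^j\big),\qquad j\le J,$$
are supported in $A_i$ and asymptotically orthogonal in $L^2$. Their inner products with $\nabla^mu_i$ tend to $2\mathcal E(\omega^j;A^j)$. By Bessel's inequality,
$$\limsup_i\mathcal E(u_i;\Omega\setminus A_i)\le\eta .$$
Together with (5.4), this bounds the integral in (5.3) by $\sqrt{2\eta}+o(1)$. For small $\eta$ we have a contradiction. ∎

### 5.2. Domains which are not stable

We prove Theorem 1.2(b). Let $\sigma=(\operatorname{sech}t\;\theta,\ \tanh t)$ be the inverse stereographic projection $\mathbb R^n\to S^n$. For $k\ge0$,
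$$(k^2-\partial_t^2)\operatorname{sech}^kt=k(k+1)\operatorname{sech}^{k+2}t,$$
$$(k^2-\partial_t^2)(\operatorname{sech}^kt\,\tanh t)=(k+1)(k+2)\operatorname{sech}^{k+2}t\,\tanh t .$$
By (3.1), $(-\Delta)^m\sigma=n!\,e^{-nt}(\operatorname{sech}t)^n\sigma$. So $\sigma$ is polyharmonic, and it has finite energy.

Assume that (Q1) holds for all sequences into $S^n$. Fix a frame with $\lambda_i\to0$ and $\Omega_i\to\Omega_\infty$. Let $\Pi_i$ and $\Pi_\infty$ be the orthogonal projections onto $\mathcal H(\Omega_i)$ and $\mathcal H(\Omega_\infty)$. Let $v=\sigma(\cdot-a)$ with $a\in\mathbb R^n$, and let $u_i$ be the restriction of $T_i^{-1}v$ to $\Omega$. Then $\mathcal D(u_i;\Omega)=\frac12\|\Pi_iv\|^2$.

In a frame orthogonal to the given one, the limit of $u_i$ has zero excess, by (2.4). In any other frame, the limit along a subsequence is $(v,\Omega_\infty)$, up to translation and dilation. Along that subsequence, a pairwise orthogonal family contains only one such frame. Applying (1.2) to every subsequence gives
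$$\limsup_i\|\Pi_iv\|\le\|\Pi_\infty v\| .$$

Every function in $C_c^\infty(\Omega_\infty)$ lies in $\mathcal H(\Omega_i)$ for large $i$. Hence $\Pi_i\Pi_\infty v\to\Pi_\infty v$, and
$$\|\Pi_iv-\Pi_\infty v\|^2=\|\Pi_iv\|^2-2\langle v,\Pi_i\Pi_\infty v\rangle+\|\Pi_\infty v\|^2\to0 .$$

The last component of $\sigma$ is $1-2(1+|x|^2)^{-1}$. The function $(1+|x|^2)^{-1}=\int_0^\infty e^{-s}e^{-s|x|^2}ds$ has a positive Fourier transform away from the origin. So its translates span a dense subspace of the scalar space $\mathcal H$, and $\Pi_i\to\Pi_\infty$ strongly.

Finally, let $v_i\in\mathcal H(\Omega_i)$ converge weakly to $v_\infty$. For every $\psi\in\mathcal H$,
$$\langle v_\infty,\psi\rangle=\lim_i\langle v_i,\Pi_i\psi\rangle=\langle v_\infty,\Pi_\infty\psi\rangle .$$
Thus $v_\infty\in\mathcal H(\Omega_\infty)$, and $\Omega$ is stable. ∎

## Appendix A. Test functions

We prove Lemma 2.4.

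(a) We use a smooth truncation, as is usual in higher order potential theory [AH]. Let $\phi_l\in C_c^\infty(U)$ converge to $\psi$ in $\mathcal H$. Given $\varepsilon>0$, choose a smooth $\Theta:\mathbb R^K\to\mathbb R^K$ with $\Theta(s)=0$ for $|s|\le\varepsilon$, $\Theta(s)=s$ for $|s|\ge2\varepsilon$, and $|\Theta(s)-s|\le2\varepsilon$ everywhere. Put
$$\psi_l=\phi_l+\Theta(\psi-\phi_l).$$
Then $|\psi_l-\psi|\le2\varepsilon$, and $\|\psi_l-\psi\|\to0$ by (2.2). The function $\psi_l$ is continuous and supported in the compact set $\operatorname{supp}\phi_l\cup\{|\psi|\ge\varepsilon\}\subset U$. Mollifying it and letting $\varepsilon\to0$ proves (a).

(b) Let $Q=Q(u)$ be the normal projection. Then $|\nabla^lQ|\le Ce(u)^{l/n}$ for $1\le l\le m$. For $\psi\in C_c^\infty(U)$, the equation gives
$$\int\nabla^mu\cdot\nabla^m\psi=\int\nabla^mu\cdot\nabla^m(Q\psi).$$
Expand the right side by the Leibniz rule. A term containing $\nabla^k\psi$ with $k<m$ is bounded by $Ce(u)^{1-k/n}|\nabla^k\psi|$.

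The remaining term is $Q\nabla^mu\cdot\nabla^m\psi$, which vanishes for $m=1$. For $m\ge2$, differentiating $Q\nabla u=0$ writes $Q\nabla^mu$ in terms of derivatives of $u$ of order at most $m-1$. Hence $|\nabla(Q\nabla^mu)|\le Ce(u)^{(m+1)/n}$. Integrating by parts once, we obtain
$$\Big|\int_U\nabla^mu\cdot\nabla^m\psi\Big|\le C\sum_{k=0}^{m-1}\int_Ue(u)^{1-k/n}|\nabla^k\psi| .$$
By (a), this extends to all $\psi$ in the lemma. Hölder's inequality and (2.1) complete the proof. ∎

## Appendix B. Stable and unstable domains

**Proposition B.1.** *Every $\Omega$ which satisfies Hardy's inequality*
$$\int_\Omega|v|^2d^{-n}\le C\|v\|^2\qquad\big(v\in C_c^\infty(\Omega)\big) \tag{B.1}$$
*is stable. If $|F\cap B_r(x)|\ge c_0r^n$ for all $x\in\partial\Omega$ and $r>0$, then $F$ is uniformly perfect and (B.1) holds. In particular, this applies to bounded Lipschitz domains.*

*Proof.* Assume (B.1), and let $v_i\in\mathcal H(\Omega_i)$ converge weakly to $v$. If $F_\infty=\emptyset$ there is nothing to prove. Otherwise (B.1), which is scaling invariant, bounds $v_i$ in $L^2_{loc}$. By Fatou's lemma, the limit vanishes almost everywhere on $F_\infty$, and $\int_{\Omega_\infty}|v|^2d_\infty^{-n}<\infty$. Interpolation on Whitney cubes gives
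$$\int_{\Omega_\infty}|\nabla^kv|^2d_\infty^{2k-n}<\infty\qquad(0\le k\le m).$$
Choose $\eta_l\in C_c^\infty(\Omega_\infty)$, equal to $1$ on an exhausting sequence of compact sets, with $|\nabla^k\eta_l|\le Cd_\infty^{-k}$. Then $\eta_lv\to v$ in $\mathcal H$, so $v\in\mathcal H(\Omega_\infty)$.

Now assume the volume condition. It gives $|F\cap B_r(x)|\ge c_1r^n$ for all $x\in F$, so $F$ is uniformly perfect. For (B.1) we follow Hajłasz [Ha]. A function $v\in C_c^\infty(\Omega)$ vanishes on a fixed proportion of $B_{2d(x)}(x)$, so
$$|v(x)|\le C\int_{B_{2d(x)}(x)}|\nabla v(y)|\,|x-y|^{1-n}\,dy .$$
On this ball $d\le3d(x)$. Hence $|v|d^{-k}\le C\mathcal M(|\nabla v|d^{1-k})$ for $k\ge1$, where $\mathcal M$ is the maximal operator. Applying the $L^2$ maximal inequality $m$ times gives (B.1). ∎

**Remark B.2.** For $m=1$, stability can be omitted from Theorem 1.1. It was used only to show that $w^j\in\mathcal H(\Omega^j)$. When $m=1$ this follows from Lemma 2.3, by truncating each component of $w^j$ near the value zero.

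**Example B.3.** Let $m\ge2$. Obtain $\Omega$ from $(-2,2)^{n-1}\times(0,2)$ by removing the segments
$$4^{-i}\big(\{1\}\times\{p\}\times[0,1]\big),\qquad p\in(i^{-1}\mathbb Z)^{n-2}\cap[0,1]^{n-2},\quad i\ge1 .$$
The complement $F$ is connected, and hence uniformly perfect. In the frame $(0,4^{-i})$, the limit $F_\infty$ contains the piece of hyperplane $\Sigma=\{1\}\times[0,1]^{n-1}$.

Let $v=(y_1-1)\chi(y)$, where $\chi$ is a cutoff equal to $1$ near the centre of $\Sigma$ and supported within distance $1/4$ of that point. The support of $v$ meets $F_i$ in finitely many segments, on which $v=0$. Cutting $v$ off at distance $\varepsilon$ from them changes it by a function of squared norm at most
$$C_i\,\varepsilon^{2-2m}\varepsilon^{n-1}=C_i\,\varepsilon .$$
So $v\in\mathcal H(\Omega_i)$ for all $i$. But $v\notin\mathcal H(\Omega_\infty)$, because $m\ge2$ and $\nabla v$ has a nonzero trace on $\Sigma$. Thus $\Omega$ is not stable. On this domain the no neck property always holds, while the energy identity fails for some sequence into $S^n$.
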